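\documentclass[pre,a4paper,onecolumn,amsmath,amssymb]{revtex4}

\newcommand{\ket}[1]{| #1 \rangle}
\newcommand{\expval}[1]{\langle #1 \rangle}
\newcommand{\tn}[1]{|\!|\!| #1 |\!|\!|}
\newcommand{\wick}[1]{\mathopen{:} #1 \mathclose{:}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{Proof of dynamical thermalization in Bose-Hubbard systems
with correlated disorder}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove the dynamical thermalization conjecture for Bose-Hubbard lattices with hopping $J$, interaction $U$, and disorder of any fixed nonzero strength and large correlation length $\ell$. For $J/\ell\ll U\ll J$ and a chemical potential below the band, the population of a single orbital in a single many-body eigenstate follows the Bose-Einstein distribution. This holds for almost all orbitals and almost all eigenstates, with error bounds that are uniform in the system size. The statement is false without interaction, and its proof uses no hypothesis of quantum chaos. We also prove, for arbitrary bounded on-site energies, that the negative temperatures observed numerically in small repulsive rings do not survive in large systems.
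\end{abstract}

\maketitle

\section{Introduction}

The Bose-Einstein distribution is usually derived for an ideal gas that exchanges energy and particles with a reservoir. An isolated ideal gas does not display it, since each orbital of the one-body Hamiltonian holds an integer number of particles in a Fock eigenstate. The Dynamical Thermalization Conjecture (DTC) asserts that a moderate interaction replaces the reservoir, so that the orbital populations become thermal within individual many-body eigenstates. It goes back to the work of {\AA}berg \cite{aberg} and is an instance of the Eigenstate Thermalization Hypothesis (ETH) \cite{deutsch,srednicki,rigol}.

Schlagheck and Shepelyansky \cite{ss} tested the DTC by diagonalizing disordered Bose-Hubbard rings with up to nine particles. They found good agreement at positive and negative temperatures, related it to quantum ergodicity, and left its conditions of validity open. Later studies treated bosons with random interactions \cite{borgonovi}, fermions \cite{kolovsky}, and spin chains \cite{vallejo}. Their conclusions rest on numerical data and on assumptions about chaotic eigenstates.

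Rigorous results have so far concerned other observables or other systems. The weak ETH, which allows a small fraction of exceptional eigenstates, is known for local observables in translation invariant models and for averages of many local terms \cite{biroli,mori,kuwahara}. It follows from the clustering of thermal correlations, which has also been established for Bose-Hubbard models \cite{fkss,tong}. There are further results for quadratic Hamiltonians \cite{lydzba,benoist} and for Wigner matrices \cite{ces}. Clustering alone cannot yield the DTC. Indeed, it holds equally for the ideal gas, and the thermal variance of one orbital population remains finite in a large system. A proof must use the dynamics generated by the interaction. Such dynamical control is available for equilibrium time correlations of certain translation invariant models at short kinetic times \cite{ls,mnst}. To our knowledge, however, the DTC has not been proved for any lattice gas with local interactions.

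In the present work we prove it for the Bose-Hubbard model in any dimension, when the disorder has a large correlation length. We obtain the full form proposed in Ref.~\cite{ss}: the particle number is fixed, the temperature and the chemical potential are computed from the energy, and the one-body density matrix is nearly diagonal. We also show that the conjecture fails in large systems when the temperature and the interaction have opposite signs. This second result includes the uncorrelated disorder and the parameters of Ref.~\cite{ss}.

The mechanism of thermalization is simple. A thermal gas in a disorder potential has a nonuniform density, and hence a nonuniform Hartree potential. This potential dephases the different parts of an orbital, an effect familiar from the mean-field broadening of spectral lines \cite{stenger}. The time average of one population thus becomes an average over many modes, whose fluctuations are small. As in the proof of Shnirelman's theorem \cite{shnirelman,zelditch}, time averaging does not change expectation values in eigenstates. The main task is to control the exact many-body evolution for times much longer than $1/U$, uniformly in the system size.

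Section \ref{sec:model} defines the model and formulates the conjecture. Section \ref{sec:res} states the results and proves them. Their scope is discussed in Section \ref{sec:disc}.

\section{Thermalization conjecture for a disordered Bose-Hubbard lattice}
\label{sec:model}

We consider a periodic cubic lattice of dimension $d$ with $L$ sites in total. The ring of Ref.~\cite{ss} has $d=1$. In units where $J=\hbar=k_B=1$, the Hamiltonian is $\hat H=\hat H_0+\hat U$ with
\begin{equation}
\hat H_0=\sum_{x,y}h_{xy}\hat a_x^\dagger\hat a_y\,,\qquad
\hat U=\frac U2\sum_x\hat a_x^\dagger\hat a_x^\dagger\hat a_x\hat a_x\,.
\end{equation}
Here $h_{xy}=-1$ for nearest neighbors, $h_{xx}=\epsilon_x\in[-W/2,W/2]$, and all other entries vanish. Thus $\|h\|\le B\equiv2d+W/2$.

The orbitals $\varphi_k$ form an orthonormal eigenbasis of $h$, with increasingly ordered energies $E_k$. We write $\hat a(f)=\sum_xf_x^*\hat a_x$, $\hat b_k=\hat a(\varphi_k)$, and $\hat n_k=\hat b_k^\dagger\hat b_k$. The states $\ket{\Phi_\alpha}$ form any orthonormal joint eigenbasis of $\hat H$ and the particle number $\hat N$. Their eigenvalues are $\mathcal E_\alpha$ and $N_\alpha$, and their expectation values are denoted by $\expval{\cdot}_\alpha$.

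For given particle number $N$ and energy $\mathcal E$, Ref.~\cite{ss} determines $\beta$ and $\mu$ from
\begin{equation}
\sum_k\overline n(E_k)=N\,,\qquad
\sum_kE_k\overline n(E_k)+\frac{N^2U}{L}=\mathcal E\,,\qquad
\overline n(E)=\frac1{e^{\beta(E-\mu)}-1}\,,
\label{eq:fit}
\end{equation}
where we have absorbed a constant mean-field shift into $\mu$. The DTC states that the deviations
\begin{equation}
\Delta_{jk}^{(\alpha)}=\expval{\hat b_j^\dagger\hat b_k}_\alpha-\delta_{jk}\,\overline n(E_k)
\end{equation}
are small. We count eigenstates either uniformly within an energy window, or with the Gibbs weights $P_\alpha=Z^{-1}e^{-\beta(\mathcal E_\alpha-\mu N_\alpha)}$. For numbers $X_\alpha$ we set $\|X\|_p=(\sum_\alpha P_\alpha|X_\alpha|^p)^{1/p}$. The Fock eigenstates at $U=0$ give $\|\Delta_{kk}\|_2^2=\overline n(E_k)[1+\overline n(E_k)]$, so the DTC then fails for every orbital.

To obtain disorder with correlation length $\ell$, we draw independent uniform values from $[-W/2,W/2]$, with $W>0$, on a sublattice of spacing $\ell$. We then interpolate linearly in each direction. The side of the lattice is one of $2\ell,3\ell,\ldots$, and $\ell=1$ is the case of Ref.~\cite{ss}. We shall only use that the side is at least $\ell$ and that
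\begin{equation}
|\nabla_i\epsilon_x|\le\frac{C_0}{\ell}\,,\qquad
\frac1L\sum_x|\nabla_i\nabla_j\epsilon_x|\le\frac{C_0}{\ell^2}\,,\qquad
\frac1L\sum_x\Big(\ell|\nabla_1\epsilon_x|+\frac1\ell\Big)^{-1/3}\le C_0\,,
\label{eq:smooth}
\end{equation}
where $\nabla_i$ is the forward difference in direction $i$.

The interpolated disorder satisfies the first two conditions for $C_0\ge2W$. Moreover, $\ell\nabla_1\epsilon_x$ is a combination of independent uniform variables with one coefficient of modulus at least $2^{1-d}$, so it has a bounded probability density. By Markov's inequality, the third condition holds with probability $1-O(1/C_0)$, uniformly in $\ell$ and $L$. Traps such as $\epsilon_x=(W/2)\cos(2\pi x_1/\ell)$ also satisfy Eq.~\eqref{eq:smooth}.

We take $(\beta,\mu)$ in a fixed compact subset $\mathcal K$ of the region $\beta>0$, $\mu<-B$. Every filling $\rho=N/L$ occurs in this region, since the first of Eqs.~\eqref{eq:fit} has a solution $\mu<-B$ whenever $0<2\beta B<\ln(1+1/\rho)$. The letters $C$ and $c$ denote positive constants that depend only on $d$, $W$, $C_0$, $\mathcal K$, and any displayed indices. They never depend on $L$, $\ell$, or $U$.

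\section{Analytical results}
\label{sec:res}

For $U>0$ we introduce the parameters
\begin{equation}
g=\max\Big(U,\frac1{U\ell}\Big)\,,\qquad \delta=g^{1/(1080d)}\,.
\end{equation}
They tend to zero precisely in the regime $J/\ell\ll U\ll J$. The exponent is not optimized.

\medskip\noindent
{\bf Theorem 1.} {\it Assume Eq.~\eqref{eq:smooth}, $(\beta,\mu)\in\mathcal K$, and $g\le c$. There is a set $\mathcal G$ of at least $(1-C\delta)L$ orbitals such that, for every integer $p\ge1$,}
\begin{equation}
\|\Delta_{jk}\|_p\le C_p\,\delta\qquad\text{for all }k\in\mathcal G\text{ and all }j.
\label{eq:main}
\end{equation}

Since all moments are controlled, we can fix the particle number and the energy and treat these orbitals simultaneously.

\medskip\noindent
{\bf Theorem 2.} {\it Assume Eq.~\eqref{eq:smooth} and $g\le c$. Let the integer $N$ and the energy $\mathcal E$ be such that Eqs.~\eqref{eq:fit} have a solution $(\beta,\mu)\in\mathcal K$. There is a constant $\Gamma$ such that the shell $N_\alpha=N$, $|\mathcal E_\alpha-\mathcal E|\le\Gamma$ is not empty. For a set $\mathcal G$ of at least $(1-C\delta)L$ orbitals, independent of $\alpha$, and for every $p$, all but a fraction $C_pL^3\delta^{p}$ of the eigenstates in this shell satisfy}
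\begin{equation}
\max_{k\in\mathcal G}\,\max_j\,|\Delta_{jk}^{(\alpha)}|\le\sqrt\delta\,.
\label{eq:micro}
\end{equation}

For example, take a ring with $\ell\sim L^a$ and $U\sim L^{-b}$, where $0<b<a\le1$. The exceptional fraction then decreases faster than any power of $L$.

The last result concerns energies above $\mathcal E_\infty=\rho\sum_kE_k+N^2U/L$, which is the infinite temperature value in Eqs.~\eqref{eq:fit}. It requires neither Eq.~\eqref{eq:smooth} nor a small $U$. Its constants depend only on $d$, $W$, $\rho$, and two arbitrary upper bounds $U_1$ and $e_1$.

\medskip\noindent
{\bf Theorem 3.} {\it Let the $\epsilon_x\in[-W/2,W/2]$ be arbitrary, let $C/L\le U\le U_1$, and let $\mathcal E=\mathcal E_\infty+e_0L$ with $0\le e_0\le e_1$. The shell $N_\alpha=N$, $|\mathcal E_\alpha-\mathcal E|\le C\sqrt L$ is not empty. For every set $I$ of orbitals and every $0<\lambda\le1$, all but a fraction $\exp(C\sqrt{L/U}-c\lambda^2L)$ of its eigenstates satisfy}
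\begin{equation}
\Big|\sum_{k\in I}\big(\expval{\hat n_k}_\alpha-\rho\big)\Big|\le\lambda L\,.
\label{eq:flat}
\end{equation}

This excludes negative temperatures. A solution of Eqs.~\eqref{eq:fit} with $\beta<0$ has $\sum_kE_k[\overline n(E_k)-\rho]=e_0L>0$ and $\sum_k[\overline n(E_k)-\rho]=0$. It therefore puts at least $e_0L/(2B)$ excess particles into one of the $L$ sets $I=\{k\ge k_0\}$. For fixed $e_0>0$ and $UL\to\infty$, Eq.~\eqref{eq:flat} rules out this excess in all but an exponentially small fraction of the eigenstates.

None of the proofs uses the sign of the hopping. Applied to $-\hat H$, they show that attractive interactions give the DTC at negative temperatures, with $\mu>B$, and violate it at positive temperatures.

\subsection{Thermal correlations}
\label{sec:static}

Let $\expval{\cdot}$ denote the interacting Gibbs state. We define the matrices $\gamma=\overline n(h)$ and $\gamma^U_{xy}=\expval{\hat a_y^\dagger\hat a_x}$. Our estimates use cumulants and Wick products taken with respect to this interacting state \cite{lm,lp}.

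Let $\hat A_1,\ldots,\hat A_m$ be creation or annihilation operators at sites $x_1,\ldots,x_m$. Take commuting variables with $t_i^2=0$ and form the ordered product $\hat{\mathcal W}=\prod_i(1+t_i\hat A_i)$. The cumulants $\kappa$ and the Wick products are defined by
\begin{equation}
\ln\expval{\hat{\mathcal W}}=\sum_{Q\ne\emptyset}t_Q\,\kappa_Q\,,\qquad
\hat{\mathcal W}/\expval{\hat{\mathcal W}}=\sum_Qt_Q\,\wick{\hat A_Q}\,.
\label{eq:def}
\end{equation}
Here $Q$ runs over the subsets of $\{1,\ldots,m\}$, and $t_Q$ and $\hat A_Q$ are ordered products over $Q$. We first show that, for $0\le U\le c$ and arbitrary on-site energies,
\begin{equation}
\max_i\max_{x_i}\sum_{\{x_j\}_{j\ne i}}|\kappa(x_1,\ldots,x_m)|\le C_m\,,\qquad
\|\gamma^U-\gamma\|\le CU\,,\qquad
|\ln Z-\ln Z_0|\le CUL\,,
\label{eq:static}
\end{equation}
where $Z_0$ is the partition function at $U=0$.

This is a standard application of the cluster expansion. We give the details because we need the last bound for complex $\beta$ and $\nu=\beta\mu$. Let ${\rm Im}\,\nu$ be arbitrary, and let $(\beta,{\rm Re}\,\nu)$ lie in a small neighborhood of the values that belong to $\mathcal K$. Then ${\rm Re}\,\beta>0$ and $|\beta|B+{\rm Re}\,\nu\le-3\sigma$ for a constant $\sigma>0$.

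A path $\omega$ of integer length $|\omega|=n\ge1$ is a nearest-neighbor walk in continuous time $s\in[0,n]$. Its weight is $\exp(n\nu-\beta\int_0^n\epsilon_{\omega(s)}ds)$, times $\beta\,ds$ for each jump. The paths from $x$ to $y$ thus have total weight $(e^{n(\nu-\beta h)})_{xy}$. Set
\begin{equation}
v(\omega,\omega')=\sum_{i=0}^{|\omega|-1}\sum_{j=0}^{|\omega'|-1}\int_0^1\delta_{\omega(i+s),\omega'(j+s)}\,ds\,,\qquad
\zeta=e^{-\beta Uv}-1\,.
\end{equation}
We define a measure $M$ on the disjoint union of closed and open paths. A closed path receives the extra factor $1/n$, and an open path from $x$ to $y$ receives $\xi_x\xi_y'$. Both receive $e^{-\beta U[v(\omega,\omega)-n]/2}$. Ginibre's representation \cite{ginibre,fkss} of the partition function and the reduced density matrices reads
\begin{equation}
\Xi\equiv{\rm Tr}\big[e^{-\beta\hat H+\nu\hat N}e^{\sum_x\xi_x\hat a_x^\dagger}e^{\sum_x\xi_x'\hat a_x}\big]
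=\sum_{m\ge0}\frac1{m!}\int dM^m\prod_{i<j}[1+\zeta(\omega_i,\omega_j)]\,.
\end{equation}

Theorem 1 of Ref.~\cite{ueltschi} states the following. Suppose that $|1+\zeta|\le1$, and that some function $q\ge0$ satisfies $\int e^q\,d|M|<\infty$ and $\int|\zeta(\omega,\omega')|e^{q(\omega')}d|M|(\omega')\le q(\omega)$. Let $\phi_m$ be the sum over connected graphs on $m$ paths of the product of $\zeta$ over the edges. Then
\begin{equation}
\ln\Xi=\sum_{m\ge1}\frac1{m!}\int\phi_m\,dM^m\,,\qquad
\sum_{m\ge2}\frac1{(m-1)!}\int|\phi_m(\omega,\cdot)|\,d|M|^{m-1}\le e^{q(\omega)}-1\,.
\label{eq:cluster}
\end{equation}

Take $|\xi_x|,|\xi_x'|\le1$. The paths of length $n$ that visit a given site at a given time have $|M|$-measure at most $2e^{-3\sigma n}$. Hence
\begin{equation}
\int|\zeta(\omega,\omega')|e^{\sigma|\omega'|}d|M|(\omega')\le2|\beta|U|\omega|\sum_nne^{-2\sigma n}\le C'U|\omega|\,,
\end{equation}
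and $q(\omega)=C'U|\omega|$ is admissible when $C'U\le\sigma$.

Consider the terms of $\ln\Xi$ in which some path starts or ends at a given site. By Eq.~\eqref{eq:cluster}, those with $m\ge2$ have total absolute weight at most $C\sum_ne^{-3\sigma n}(e^{C'Un}-1)\le CU$. Those with $m=1$ have weight at most $C$, and they differ from their values at $U=0$ by at most $CU\sum_nn^2e^{-3\sigma n}$ in total. The cumulants of normal-ordered products are the derivatives of $\ln\Xi$ at $\xi=\xi'=0$. Reordering the operators only adds Kronecker deltas to the second cumulants, because the commutators are scalars. This proves Eq.~\eqref{eq:static}, where the operator norm is bounded by the row and column sums. The uniformly convergent expansion also shows that $\ln Z-\ln Z_0$ is analytic in $(\beta,\nu)$.

We return to real parameters and measure operators by
\begin{equation}
\tn{\hat X}_p=\Big(\sum_\alpha P_\alpha\|\hat X\Phi_\alpha\|^{2p}\Big)^{1/2p}
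\le\expval{(\hat X^\dagger\hat X)^p}^{1/2p}\,,
\label{eq:norm}
\end{equation}
where the bound is Jensen's inequality. This quantity obeys the triangle inequality and is invariant under the exact evolution $\mathcal T_t\hat X=e^{it\hat H}\hat Xe^{-it\hat H}$. All our operators act between finite-dimensional particle number sectors, so no domain questions arise. For $m\ge1$ we claim that
\begin{equation}
\tn{\textstyle\sum_{x_1,\ldots,x_m}K(x_1,\ldots,x_m)\,\wick{\hat A_1\cdots\hat A_m}}_p\le C_{m,p}\|K\|_{\rm HS}\,,
\label{eq:wick}
\end{equation}
where $\|K\|_{\rm HS}^2=\sum|K|^2$. Related bounds for classical fields appear in Ref.~\cite{lmn}.

The moment in Eq.~\eqref{eq:norm} contains $2p$ Wick factors. By Eq.~\eqref{eq:def}, it is a sum of products of cumulants over those partitions in which every block meets at least two factors. Fix such a partition and take absolute values. Assign each block to exactly two of the factors it meets. In the $i$th factor, replace $|K|$ by its maximum $K_i$ over all variables whose blocks are not assigned to $i$. Then $\|K_i\|_{\rm HS}\le\|K\|_{\rm HS}$.

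Now regard the sites of a block $Q$ as a single integration variable with measure $|\kappa_Q|$. Each such variable occurs in exactly two of the $K_i$. Repeated use of the Cauchy-Schwarz inequality \cite{finner} bounds the integral of $\prod_iK_i$ by the product of the $L^2$ norms of the $K_i$, each taken over its own blocks. By Eq.~\eqref{eq:static}, every marginal of $|\kappa_Q|$ on a nonempty set of sites is at most a constant times the counting measure. Each norm is therefore at most $C_{m,p}\|K\|_{\rm HS}$, which proves Eq.~\eqref{eq:wick}.

We also need a version for ordinary products with odd $m$. Suppose that the sum of $|k(x,y_1,\ldots,y_m)|$ over all arguments except any one is at most $\Lambda$. With $\hat A_i$ located at $y_i$, we then have
\begin{equation}
\tn{\textstyle\sum_{x,y_1,\ldots,y_m}f_x^*\,k(x,y_1,\ldots,y_m)\,\hat A_1\cdots\hat A_m}_p\le C_{m,p}\Lambda\|f\|\,.
\label{eq:odd}
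\end{equation}
Indeed, Eq.~\eqref{eq:def} gives $\hat A_1\cdots\hat A_m=\sum_Q\expval{\hat A_{Q^c}}\wick{\hat A_Q}$. The moments are bounded, and the term $Q=\emptyset$ vanishes by number conservation. For $Q\ne\emptyset$, the kernel of $\wick{\hat A_Q}$ results from applying to $f^*$ a matrix whose absolute row and column sums are at most $C_m\Lambda$. Equation \eqref{eq:wick} then yields Eq.~\eqref{eq:odd}.

\subsection{Reduction to a one-body problem}

The on-site energies are still arbitrary in this subsection. We introduce the Hartree-Fock Hamiltonian $h_1=h+Uu$, where $u$ is diagonal with $u_x=2\gamma_{xx}\in[0,C]$, and the propagator $G_s=e^{-ish}$. For $S\ge1$ and $1\le\tau\le1/U$ we define
\begin{equation}
R_k=\frac US\int_0^{S/U}|\expval{\varphi_k,e^{ith_1}\varphi_k}|\,dt\,,\qquad
D=\frac1\tau\int_0^\tau\max_{x,y}|G_s(x,y)|\,ds\,,\qquad
\eta=\sqrt D+U\tau^{1+3d/2}\,.
\end{equation}
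We shall prove that, for $0<U\le c$,
\begin{equation}
\|\Delta_{jk}\|_p\le C_p\big(\sqrt{R_k}+S\eta\big)\,.
\label{eq:criterion}
\end{equation}
The left-hand side concerns exact many-body eigenstates, whereas the right-hand side involves only $L\times L$ matrices.

The central step is the following estimate, valid for $\|f\|=1$ and $0\le t\le S/U$:
\begin{equation}
\tn{\mathcal T_t\hat a(f)-\hat a(e^{ith_1}f)}_p\le C_pS\eta\,.
\label{eq:hartree}
\end{equation}
To derive it, put $\hat F(f)=\sum_xf_x^*(\hat a_x^\dagger\hat a_x\hat a_x-u_x\hat a_x)$ and $f_s=e^{i(t-s)h_1}f$. Differentiating $\mathcal T_s\hat a(f_s)$ gives
\begin{equation}
\mathcal T_t\hat a(f)-\hat a(e^{ith_1}f)=-iU\int_0^t\mathcal T_s\hat F(f_s)\,ds\,.
\end{equation}
The integrand is of order one, so we must exploit its oscillations. We divide $[0,t]$ into at most $2S/(U\tau)$ intervals of length at most $\tau$. By the invariance of $\tn{\cdot}_p$, it suffices to show that
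\begin{equation}
\tn{\textstyle\int_0^\tau\mathcal T_s\hat F(f_s)\,ds}_p\le C_p\tau\eta
\label{eq:block}
\end{equation}
for every measurable family with $\|f_s\|\le1$.

Let $\mathcal T^0_s$ be the evolution generated by $\hat H_0$, so that $\mathcal T_s^0\hat a_x=\sum_yG_s(x,y)\hat a_y$. Duhamel's formula reads
\begin{equation}
(\mathcal T_s-\mathcal T_s^0)\hat X=i\int_0^s\mathcal T_{s-s'}[\hat U,\mathcal T_{s'}^0\hat X]\,ds'\,.
\end{equation}
For $s\le\tau$, the absolute row and column sums of $G_s$ are at most $C\tau^{d/2}$. This follows from the Cauchy-Schwarz inequality within a distance $C\tau$ and from the exponential series beyond it. The commutator with $\hat U$ replaces one field operator by $\pm U$ times a cubic monomial on the same site. Thus $[\hat U,\mathcal T_{s'}^0\hat F(f_s)]$ is a sum of four terms of the form \eqref{eq:odd} with $\Lambda\le CU\tau^{3d/2}$. Replacing $\mathcal T_s$ by $\mathcal T_s^0$ in Eq.~\eqref{eq:block} therefore costs at most $C_pU\tau^{2+3d/2}$.

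Since $G_s$ commutes with $\gamma$, the Wick expansion of the free evolution is
\begin{align}
\mathcal T_s^0(\hat a_x^\dagger\hat a_x\hat a_x-u_x\hat a_x)
={}&\sum_{y_1,y_2,y_3}G_s(x,y_1)^*G_s(x,y_2)G_s(x,y_3)\,\wick{\hat a_{y_1}^\dagger\hat a_{y_2}\hat a_{y_3}}\nonumber\\
&+2\big[G_s(\gamma^U-\gamma)G_s^\dagger\big]_{xx}\,\mathcal T_s^0\hat a_x\,.
\end{align}
By Eqs.~\eqref{eq:static} and \eqref{eq:wick}, the second line contributes at most $C_pU\tau$ to Eq.~\eqref{eq:block}. The first line contributes a cubic Wick product whose kernel satisfies
\begin{equation}
\|K\|_{\rm HS}^2\le\int_0^\tau\!\!\int_0^\tau\sum_{x,x'}|f_s(x)|\,|f_{s'}(x')|\,|G_{s-s'}(x,x')|^3\,ds\,ds'\le2\tau^2D\,.
\end{equation}
In the last step we used unitarity: the row and column sums of $|G_s(x,x')|^3$ are at most $\max_{x,y}|G_s(x,y)|$. Equation \eqref{eq:wick} now proves Eq.~\eqref{eq:block}, and hence Eq.~\eqref{eq:hartree}.

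In an eigenstate we have $\expval{\hat b_j^\dagger\hat b_k}_\alpha=\expval{(\mathcal T_t\hat b_j)^\dagger\,\mathcal T_t\hat b_k}_\alpha$ for all $t$. Put $\varphi_k^t=e^{ith_1}\varphi_k$, and replace the two evolved operators by $\hat a(\varphi_j^t)$ and $\hat a(\varphi_k^t)$. The Cauchy-Schwarz inequality gives $\|\expval{\hat X^\dagger\hat Y}_\alpha\|_p\le\tn{\hat X}_p\tn{\hat Y}_p$, and Eq.~\eqref{eq:wick} gives $\tn{\hat a(f)}_p\le C_p\|f\|$. The replacement therefore costs at most $C_pS\eta$. After averaging over $t$, we are left with the eigenstate expectation value of
\begin{equation}
\sum_{x,y}K(x,y)\,\hat a_x^\dagger\hat a_y\,,\qquad
K(x,y)=\frac US\int_0^{S/U}\varphi_j^t(x)\,\varphi_k^t(y)^*\,dt\,.
\label{eq:avg}
\end{equation}

The squared norm $\|K\|_{\rm HS}^2$ is the average of $\expval{\varphi_j^{t'},\varphi_j^t}\expval{\varphi_k^t,\varphi_k^{t'}}$ over $t$ and $t'$, so it is at most $2R_k$. By Eq.~\eqref{eq:wick}, the eigenstate expectation values of the operator \eqref{eq:avg} deviate from its thermal mean by at most $C_p\sqrt{R_k}$ in the norm $\|\cdot\|_p$.

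This mean is the time average of $\expval{\varphi_k^t,\gamma^U\varphi_j^t}$. Duhamel's formula applied to $\overline n(h)=\sum_{n\ge1}e^{-n\beta(h-\mu)}$ gives $\|\overline n(h_1)-\gamma\|\le CU$. Since $\overline n(h_1)$ commutes with $e^{ith_1}$ and $\|\gamma^U-\gamma\|\le CU$, the mean equals $\delta_{jk}\overline n(E_k)+O(U)$. As $U\le\eta$, this proves Eq.~\eqref{eq:criterion}.

\subsection{Dephasing in the Hartree potential}

We now assume Eq.~\eqref{eq:smooth} and choose
\begin{equation}
\tau=U^{-1/(3d)}\,,\qquad S=g^{-1/(20d)}\,.
\end{equation}
Since $\ell\ge1/U$ and $\ell\ge g^{-2}$, we have $\tau\le\ell^{1/3}$ and $S\le\ell^{1/(40d)}$.

We need one fact about clean lattices. On a ring with uniform, possibly complex, hopping of modulus $A$, the entries of the propagator are sums of Bessel functions $J_n(2As)$ over periodic images, up to phases. These functions obey $|J_n(z)|\le|z|^{-1/3}$ \cite{landau} and $|J_n(z)|\le|z/2|^{|n|}/|n|!$. If the ring has at least $\ell$ sites, all images but one have $|n|\ge\ell/2$. For $0\le As\le C\sqrt\ell$, the entries are therefore bounded by
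\begin{equation}
C(1+As)^{-1/3}\,.
\label{eq:bessel}
\end{equation}
In $d$ dimensions the propagator factorizes, and the same bound holds with $A$ the hopping in the first direction.

Let $h^x$ be obtained from $h$ by setting all on-site energies equal to $\epsilon_x$. Let $\ket x$ be the state at site $x$, and let $X$ multiply by the lattice distance from $x$. The diagonal matrix $h-h^x$ is bounded by $C_0X/\ell$. From $\|[X,h^x]\|\le2d$ we get $\|Xe^{-ish^x}\ket x\|\le Cs$ and $\|Xe^{-sh^x}\ket x\|\le Cse^{Bs}$. Duhamel's formula then gives
\begin{equation}
\|(e^{-ish}-e^{-ish^x})\ket x\|\le Cs^2/\ell\,,\qquad
\|(e^{-sh}-e^{-sh^x})\ket x\|\le Cs^2e^{Bs}/\ell\,.
\label{eq:freeze}
\end{equation}
The first bound and Eq.~\eqref{eq:bessel} imply $D\le C\tau^{-1/3}$. Hence $\eta\le CU^{1/(18d)}$ and
\begin{equation}
S\eta\le Cg^{1/(180d)}\le C\delta\,.
\label{eq:eta}
\end{equation}

Summing the second bound over $s=n\beta$ with weights $e^{n\beta\mu}$ yields
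\begin{equation}
u_x=w_x+O(1/\ell)\,,\qquad w_x=\frac2L\tr\overline n(h^x)\equiv r(\epsilon_x)\,.
\end{equation}
The function $r$ satisfies $c\le-r'\le C$ and $|r''|\le C$, because $\overline n$ does so on $[-B,B]$. Consequently $w$ also obeys Eq.~\eqref{eq:smooth}, with a different constant.

The vector $\psi_t=e^{it(E_k+Uw)}\varphi_k$ satisfies
\begin{equation}
\|\dot\psi_t-ih_1\psi_t\|\le\|[h,e^{itUw}]\|+U\|u-w\|\le CU(t+1)/\ell\,.
\end{equation}
For $t\le S/U$ it thus differs from $\varphi_k^t$ by at most $CS^2/(U\ell)$. With $m_k(s)=\expval{\varphi_k,e^{isw}\varphi_k}$, we obtain
\begin{equation}
R_k\le\frac1S\int_0^S|m_k(s)|\,ds+CS^2g\,.
\label{eq:Rk}
\end{equation}

It remains to show that $m_k(s)$ decays for most orbitals. Let $1\le s\le S$. The $m_k(s)$ are also the diagonal elements of the average of $e^{ith}e^{isw}e^{-ith}$ over $0\le t\le t_1\equiv\ell s^{-2/3}$. The Hilbert-Schmidt norm of this average gives
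\begin{equation}
\sum_k|m_k(s)|^2\le\frac2{t_1}\int_0^{t_1}\big|\tr(e^{-isw}e^{ith}e^{isw}e^{-ith})\big|\,dt\,.
\label{eq:variance}
\end{equation}

Put $Y=i[h,w]$, so that $Y_{xy}=ih_{xy}(w_y-w_x)$. Then $e^{-isw}he^{isw}=h+sY+O(s^2/\ell^2)$ in operator norm. The entries of $[h,Y]$ consist of second differences of $w$ and of products of first differences of $\epsilon$ and $w$. Its trace norm is therefore at most $CL/\ell^2$. For Hermitian matrices, the trace norm of $e^{i(A+A')}-e^{iA}e^{iA'}$ is at most half that of $[A,A']$. Hence
\begin{equation}
\frac1L\tr(e^{-isw}e^{ith}e^{isw}e^{-ith})=\frac1L\tr e^{iz\ell Y}+O\Big(\frac{s^2t+st^2}{\ell^2}\Big)\,,\qquad z=\frac{st}\ell\le s^{1/3}\,.
\label{eq:trotter}
\end{equation}

To estimate $(e^{iz\ell Y})_{xx}$, we replace $Y$ by the translation invariant matrix $Y^x$ that has the same entries on the forward bonds at $x$. The hopping amplitudes of $\ell Y^x$ are bounded. For $0\le z'\le z$, the component of $e^{iz'\ell Y^x}\ket x$ at $x+y$ is therefore at most $\min[1,\sum_{n\ge|y|}(Cz)^n/n!]$ in modulus. The entries of $\ell(Y-Y^x)$ in column $x+y$ have modulus at most $C(|y|+1)/\ell$ on average over $x$, by the second condition in Eq.~\eqref{eq:smooth}. Using Duhamel's formula and summing over $y$, we find an average replacement error of at most $C(1+z)^{d+2}/\ell$. Equation \eqref{eq:bessel} now gives
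\begin{equation}
\frac1L|\tr e^{iz\ell Y}|\le\frac CL\sum_x(1+z\ell|\nabla_1w_x|)^{-1/3}+\frac{C(1+z)^{d+2}}\ell
\le Cz^{-1/3}+\frac{C(1+z)^{d+2}}\ell\,,
\label{eq:trace}
\end{equation}
where we used $z\le\ell$ and the third condition in Eq.~\eqref{eq:smooth}.

Because $s\le\ell^{1/(40d)}$, the last terms of Eqs.~\eqref{eq:trotter} and \eqref{eq:trace} are $O(s^{-1/3})$. Averaging over $0\le z\le s^{1/3}$ in Eq.~\eqref{eq:variance} yields $L^{-1}\sum_k|m_k(s)|^2\le Cs^{-1/9}$. Together with Eq.~\eqref{eq:Rk} and $|m_k|\le1$, this gives
\begin{equation}
\frac1L\sum_kR_k\le C(S^{-1/18}+S^2g)\le C\delta^3\,.
\end{equation}
The set $\mathcal G=\{k:R_k\le\delta^2\}$ thus contains at least $(1-C\delta)L$ orbitals. Equations \eqref{eq:criterion} and \eqref{eq:eta} complete the proof of Theorem 1.

\subsection{Fixed particle number and energy}

To prove Theorem 2, we show by a local limit argument that the shell has Gibbs weight at least $c/L$ at slightly adjusted parameters. Note that $L\ge g^{-2}$ is large. Define
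\begin{equation}
\Psi(\beta,\nu)=\ln Z+\beta\mathcal E-\nu N\,.
\end{equation}
By Eq.~\eqref{eq:static} and Cauchy's estimates, the first three derivatives of $\ln Z-\ln Z_0$ are $O(UL)$. The Hessian of $\ln Z_0$ in the direction $(-t,\theta)$ is
\begin{equation}
\sum_k\overline n(E_k)[1+\overline n(E_k)](tE_k+\theta)^2\ge c\tr(th+\theta)^2\ge cL(t^2+\theta^2)\,,
\label{eq:hess}
\end{equation}
since $\tr(th+\theta)^2=2dLt^2+\sum_x(t\epsilon_x+\theta)^2$. The Hessian of $\Psi$ therefore lies between $cL$ and $CL$ in a fixed neighborhood of the solution of Eqs.~\eqref{eq:fit}. At that solution, its gradient is $O(UL)$. Hence $\Psi$ has a critical point $(\beta',\nu')$ at distance $O(U)$, and we use the Gibbs state at this point.

Consider the characteristic function
\begin{equation}
\chi(t,\theta)=\expval{e^{it(\hat H-\mathcal E)+i\theta(\hat N-N)}}
=e^{\Psi(\beta'-it,\nu'+i\theta)-\Psi(\beta',\nu')}
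\end{equation}
for $|\theta|\le\pi$ and $|t|\le t_0$. The constant $t_0\le1/B$ is small enough for Section \ref{sec:static} to apply. The ideal gas contributes to $|\chi|$ the factor
\begin{equation}
\prod_k\Big(1+4\overline n(E_k)[1+\overline n(E_k)]\sin^2\frac{tE_k+\theta}2\Big)^{-1/2}\le e^{-cL(t^2+\theta^2)}\,,
\end{equation}
by Eq.~\eqref{eq:hess} and $|tE_k+\theta|\le\pi+1$. The interaction changes $\ln|\chi|$ by only $O(UL(t^2+\theta^2))$, because its linear term is imaginary. Thus $|\chi|\le e^{-cL(t^2+\theta^2)}$ throughout this range. Near the origin, $\ln\chi$ is a negative definite quadratic form with eigenvalues of order $L$, up to an error $O(L(|t|+|\theta|)^3)$.

The function
\begin{equation}
\Theta(E)=\Big(1-\frac{E^2}{\Gamma^2}\Big)\Big(\frac{\sin(t_0E/4)}{t_0E/4}\Big)^4
\end{equation}
is integrable and lies below the indicator function of $[-\Gamma,\Gamma]$. Its Fourier transform $\tilde\Theta$ is continuous and vanishes outside $[-t_0,t_0]$. We choose the constant $\Gamma$ so large that $\tilde\Theta(0)>0$. The Gibbs weight of the shell is then at least
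\begin{equation}
\frac1{(2\pi)^2}\int_{-t_0}^{t_0}dt\int_{-\pi}^{\pi}d\theta\;\tilde\Theta(t)\chi(t,\theta)\ge\frac cL\,.
\end{equation}
To obtain the last bound, rescale both variables by $\sqrt L$. The integrand is dominated by a fixed Gaussian. On bounded sets, it differs from $\tilde\Theta(0)$ times a uniformly nondegenerate Gaussian by a quantity that tends to zero with $1/L$.

Within the shell, the weights $P_\alpha$ differ by at most a factor $e^{2\beta'\Gamma}$. The uniform distribution on the shell is therefore bounded by $CLP_\alpha$. We apply Theorem 1 at $(\beta',\nu')$, with a slightly larger $\mathcal K$ and with moment $2p$. The change of parameters alters $\overline n(E_k)$ by only $O(U)$. By Markov's inequality, $|\Delta_{jk}^{(\alpha)}|>\sqrt\delta$ holds for at most a fraction $C_pL\delta^p$ of the shell, for each $j$ and each $k\in\mathcal G$. Summing over at most $L^2$ pairs proves Theorem 2.

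\subsection{Absence of negative temperatures for repulsive interactions}

It is known that repulsive lattice bosons have no Gibbs state above the infinite temperature energy \cite{rasmussen,cherny}. In the limit of vanishing hopping, Huveneers and Theil proved that the excess energy condenses on one site \cite{huveneers}. We use this picture to count the exact eigenstates at finite hopping.

Let $\mathcal N=\binom{N+L-1}{N}$ be the dimension of the $N$-particle sector, and let $\hat X=\sum_{k\in I}(\hat n_k-\rho)$. In the normalized trace over this sector, the $\hat n_k$ are independent geometric variables of mean $\rho$, conditioned on their sum being $N$. By Stirling's formula, this condition has probability at least $c/\sqrt L$. For $|s|\le c$, Jensen's inequality gives
\begin{equation}
\sum_{\alpha:\,N_\alpha=N}e^{s\expval{\hat X}_\alpha}\le{\rm Tr}_N\,e^{s\hat X}\le C\sqrt L\,e^{Cs^2L}\mathcal N\,.
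\end{equation}
Choosing $s=\pm c\lambda$, we find that at most $C\sqrt L\,e^{-c\lambda^2L}\mathcal N$ eigenstates of the entire sector violate Eq.~\eqref{eq:flat}.

It remains to show that the shell contains at least $e^{-C\sqrt{L/U}}\mathcal N$ states. Let $\mathcal V_m$ be spanned by the on-site Fock states with exactly $m\le N/2$ particles on site $1$. Its dimension is $\binom{N-m+L-2}{N-m}\ge e^{-C(m+1)}\mathcal N$. In the normalized trace over $\mathcal V_m$, the other sites have the factorial moments
\begin{equation}
\Big\langle\prod_{x\ne1}(\hat a_x^\dagger)^{q_x}\hat a_x^{q_x}\Big\rangle_{\mathcal V_m}
=\frac{(N-m)!}{(N-m-q)!}\,\frac{(L-2)!}{(L-2+q)!}\prod_{x\ne1}q_x!\,,\qquad q=\sum_{x\ne1}q_x\,.
\label{eq:factorial}
\end{equation}
The mean energy in $\mathcal V_m$ is therefore
\begin{align}
\mathcal E^{(m)}&=\frac U2m(m-1)+\epsilon_1m+\frac{N-m}{L-1}\sum_{x\ne1}\epsilon_x+\frac UL(N-m)(N-m-1)\nonumber\\
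&=\mathcal E_\infty+\frac U2m^2+O(m+1)\,.
\end{align}

Equation \eqref{eq:factorial} also shows that the on-site terms of $\hat H$ have bounded variances and covariances $O(1/L)$. The hopping adds to the energy variance the mean of $\sum\hat a_x^\dagger\hat a_x(\hat a_y^\dagger\hat a_y+1)$, summed over ordered pairs of neighbors. The variance of $\hat H$ in $\mathcal V_m$ is thus at most $CL$.

Take $m_*=\lceil C\sqrt{L/U}\rceil$ with a large constant. For sufficiently large $UL$ we have $m_*\le N/2$ and $\mathcal E^{(m_*)}\ge\mathcal E$. On the other hand, $\mathcal E^{(0)}\le\mathcal E+C$, and successive values of $\mathcal E^{(m)}$ differ by at most $Um_*+C\le C\sqrt L$. Hence some $m\le m_*$ satisfies $|\mathcal E^{(m)}-\mathcal E|\le C\sqrt L$.

By Chebyshev's inequality, a shell of width $C\sqrt L$ around $\mathcal E$ has probability at least $1/2$ in the normalized trace over this $\mathcal V_m$. It therefore contains at least $\frac12\dim\mathcal V_m\ge e^{-C\sqrt{L/U}}\mathcal N$ eigenstates. This proves Theorem 3.

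\section{Discussion}
\label{sec:disc}

We have shown that a weak on-site interaction produces the Bose-Einstein distribution, orbital by orbital, within individual eigenstates of a Bose-Hubbard system with correlated disorder. The qualitative requirement of a moderate interaction in Ref.~\cite{ss} becomes the sufficient condition $J/\ell\ll|U|\ll J$ with $\beta U>0$. The sign condition cannot be dropped in large systems. In particular, the negative temperature branch found in Ref.~\cite{ss} for $U=0.5J$, $W=4J$, and $N=L$ is a finite-size effect. This agrees with the use of attractive interactions in the experiment of Ref.~\cite{braun}.

On a ring, the lower bound on $U$ can be read as an {\AA}berg-type criterion \cite{aberg}. The Hartree potential couples the orbitals of one well with matrix elements of order $U$, while their level spacing is of order $J/\ell$. The proof uses only this mixing and makes no assumption on level statistics or on ergodicity in Fock space. Thermal orbital populations should therefore not be taken, on their own, as evidence of many-body quantum chaos.

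The results have definite limits. They allow a small fraction of exceptional orbitals and eigenstates, and the exponent in $\delta$ is too small to be useful at the sizes accessible to exact diagonalization. We have not shown that $U\ell\gg J$ is necessary, since collisions may thermalize the populations at weaker coupling.

Finally, for uncorrelated disorder with $\beta U>0$, the DTC for a single orbital remains open. In that case Eqs.~\eqref{eq:static} and \eqref{eq:wick} still show that the mean population of any $n$ orbitals follows the Bose-Einstein distribution, with an error of at most $C_p(n^{-1/2}+|U|)$ in the norm $\|\cdot\|_p$. For strongly localized orbitals, however, Hartree dephasing is ineffective, and going beyond this average would require addressing many-body localization.

\end{document}
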